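# The Complexity of Optimum Stack Generation: Linear Time for Three Symbols, as Hard as RNA Folding for Four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tarjan asked how fast one can find the shortest sequence of push, pop and emit operations that prints a given string. Bringmann, Grandoni, Saha and Vassilevska Williams solved this problem, Optimum Stack Generation (OSG), in truly sub-cubic time, together with Language Edit Distance and RNA folding. The latter two problems are known to be hard under the Clique hypothesis. To our knowledge, no lower bound was known for OSG.

We prove an exact formula for the optimum. It is the length of the string plus two, plus the number of symbol changes, plus the filling area of the closed walk that the string traces in the complete graph on its alphabet. This gives a dichotomy. Over three symbols, OSG is solvable in linear time. Over four symbols, RNA folding reduces to it by a substitution that triples the length. Hence, under the Clique hypotheses, OSG needs time $n^{\omega-o(1)}$, and time $n^{3-o(1)}$ for combinatorial algorithms.

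## 1 Introduction

A *stack program* is a sequence of operations of three kinds: $\mathit{push}(x)$ for a symbol $x$, $\mathit{pop}$, and $\mathit{emit}$, which prints the top symbol. The stack is empty at the start and at the end. For a string $w$, let $\mathrm{OSG}(w)$ be the minimum length of a program that prints $w$. Tarjan [11] posed the problem of computing this number faster than the cubic dynamic program does.

Bringmann et al. [4] reduced OSG, Language Edit Distance (LED) and RNA folding, over fixed alphabets, to the $(\min,+)$-product of bounded-difference matrices. This gave the first truly sub-cubic algorithms for all three. With the product algorithm of Chi, Duan, Xie and Zhang [7], derandomized by Jin, Park, Saha and Xu [9], the three problems take time $n^{(3+\omega)/2+o(1)}$. Here $\omega$ is the matrix multiplication exponent.

For two of the three problems there is evidence that much faster algorithms do not exist:

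1. Abboud, Backurs and Vassilevska Williams [1] reduced $k$-Clique to LED and to RNA folding.
2. Chang [6] proved the same for RNA folding over the four nucleotides.

These reductions rely on letters of different kinds that may or may not be paired, and on leaving most letters unpaired. In OSG any two equal letters can share a stack entry, and an entry can be used any number of times. The known reductions therefore leave open whether OSG has, say, a linear-time algorithm.

### 1.1 Our Result

We determine for which alphabets such an algorithm can be expected. For $r\in\{\mathsf A,\mathsf C,\mathsf G,\mathsf U\}^n$, let $\mathrm{fold}(r)$ be the maximum number of disjoint, non-crossing $\mathsf{AU}$ and $\mathsf{GC}$ pairs, with either order allowed within a pair.

**Theorem 1.**

1. *Over at most three symbols, $\mathrm{OSG}(w)$ can be computed in one pass, in linear time, with $O(\log n)$ bits of memory. An optimal program can be found in linear time.*
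2. *Let $h$ be the substitution*
$$\mathsf A\mapsto 012,\qquad \mathsf U\mapsto 021,\qquad \mathsf G\mapsto 023,\qquad \mathsf C\mapsto 032 .$$
*Then every RNA sequence $r$ of length $n\ge1$ satisfies*
$$\mathrm{OSG}(h(r))=7n+2-2\,\mathrm{fold}(r).$$

Both parts follow from a formula that holds over every alphabet. View a string as a closed walk in the complete graph on the alphabet $\Sigma$. Its area is the number of triangles that must be swept to contract the walk. The formal definition is as follows.

**Definition 1.** Fix a base symbol $o\in\Sigma$. Let $F$ be the group generated by elements $e_{xy}$, for $x,y\in\Sigma$, subject only to
$$e_{yx}=e_{xy}^{-1},\qquad e_{xx}=1,\qquad e_{ox}=1 .$$
Thus $F$ is free, with one generator for each pair of distinct symbols other than $o$. A *triangle* is an element $e_{xy}e_{yz}e_{zx}$ with $x,y,z$ distinct. For $g\in F$, let $\mathrm{Area}(g)$ be the least $m$ such that $g$ is a product of $m$ conjugates of triangles.

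The inverse of a triangle is a triangle, and so is every free generator (take $z=o$). Hence the area is always finite.

**Theorem 2.** *Let $w=w_1\cdots w_n$ with $n\geq 1$. Set $o=w_1$ and $w_{n+1}=w_1$, and let $\ell$ be the number of $t\in[n]$ with $w_t\ne w_{t+1}$. Then*
$$\mathrm{OSG}(w)=n+2+\ell+\mathrm{Area}\big(e_{w_1w_2}e_{w_2w_3}\cdots e_{w_nw_{n+1}}\big).$$

These results classify the hardness of OSG. They do not improve the exponent $(3+\omega)/2$, and the gap between $\omega$ and $(3+\omega)/2$ remains open for all three problems of [4].

### 1.2 Our Approach

The proof has three steps.

**Step 1: Programs are partitions.** The minimum number $P$ of pushes equals the minimum number of blocks in a non-crossing partition of the positions into blocks of equal letters.

**Step 2: A homotopy invariant.** Replacing $x$ by a detour $xyx$ raises $P$ by exactly one and raises $\ell$ by two. So $2P-\ell$ depends only on the homotopy class of the walk. Sweeping a triangle changes $2P-\ell$ by at most one, and an optimal partition supplies a sequence of sweeps that each lower it by one. This identifies $2P-\ell-2$ with the area.

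**Step 3: Reading off the two cases.** For three symbols, $F$ is infinite cyclic and the area is the absolute value of a winding number. For four symbols, $F$ has rank three. We retract it onto a subgroup of rank two so that each triangle maps to a conjugate of a single generator or its inverse. On this subgroup the area therefore equals the number of unpaired bases in an optimal folding.

### 1.3 Applications

The Clique hypothesis states that for every $\varepsilon>0$ there is a $k$ such that $3k$-Clique on $N$ vertices has no $O(N^{(\omega-\varepsilon)k})$-time algorithm. Its combinatorial version has $3$ in place of $\omega$.

**Corollary 1.** *Fix an alphabet with at least four symbols, and let $\varepsilon>0$. Under the Clique hypothesis, OSG has no $O(n^{\omega-\varepsilon})$-time algorithm. Under the combinatorial version, it has no combinatorial $O(n^{3-\varepsilon})$-time algorithm.*

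Thus the cubic dynamic program in Tarjan's question is conditionally optimal among combinatorial algorithms, and the use of fast matrix multiplication in [4] is justified for OSG as well. Without any hypothesis, a faster algorithm for four-symbol OSG is also a faster algorithm for RNA folding.

We also show that OSG reduces to deletion distance from the Dyck language, so it lies between two of the problems discussed in [4].

### 1.4 Related Work

**Stack generation.** The sub-cubic algorithms cited above treat OSG as a scored parsing problem. Its description by non-crossing partitions (Lemma 2) is folklore and underlies the cubic dynamic program. Alman and Vassilevska Williams [2] recently gave a truly sub-cubic algorithm for the general $(\min,+)$-product. Its exponent is larger than $(3+\omega)/2$, and the weighted clique hypotheses it refutes are not the ones used here.

**Cancellation norms.** The number of unpaired letters in an optimal folding is known in group theory as the cancellation norm. Its equality with the conjugation-invariant word norm of a free group (Lemma 7) is not new; see Jiang [8] and Brandenbursky, Gal, Kędra and Marcinkowski [3]. We include a proof for completeness.

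**Homotopy area.** Chambers and Wang [5] studied the minimum area swept by a homotopy, and Nie [10] related it, for plane curves, to a weighted cancellation norm. What we add is the identification of stack generation with an area, and the resulting dichotomy.

### 1.5 Preliminaries and Notation

Two disjoint sets of positions $B,D$ *cross* if there are $i<j<i'<j'$ with $i,i'$ in one set and $j,j'$ in the other. Arrange the positions on a circle. Then $D$ cuts the remaining positions into arcs, called the *gaps* of $D$. The sets $B$ and $D$ do not cross if and only if $B$ lies in a single gap of $D$.

A partition is *non-crossing* if no two of its blocks cross. Deleting positions preserves this property, and so does inserting a new position as a singleton block.

**Lemma 1.** *In a non-crossing partition, merging the blocks of two cyclically adjacent positions gives a non-crossing partition.*

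*Proof.* Let $B\neq B'$ be the two blocks, and let $D$ be any other block. Each of $B,B'$ lies in one gap of $D$. Two adjacent positions outside $D$ lie in the same gap, so $B\cup B'$ lies in one gap of $D$. ∎

A partition of the positions of $w$ is *valid* if it is non-crossing and all positions in a block carry the same letter. Let $P(w)$ be the minimum number of blocks in a valid partition.

**Organization.** Section 2 proves Theorem 2. Section 3 derives Theorem 1, and Section 4 contains the applications.

## 2 Stack Generation Is an Area

### 2.1 Step 1: Programs and partitions

**Lemma 2.** $\mathrm{OSG}(w)=|w|+2P(w)$.

*Proof.* A program for $w$ has $|w|$ emits and equally many pushes and pops. So it suffices to show that the minimum number of pushes is $P(w)$.

Given a program, group the positions by the stack entry that printed them. Suppose $i<j<i'<j'$, where one entry prints $i,i'$ and a different entry prints $j,j'$. When $j$ is printed, both entries are on the stack and the second is above the first. The second stays there until $j'$ is printed, so the first cannot print $i'$. Hence the partition is valid, and it has at most as many blocks as there are pushes.

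Conversely, given a valid partition, push an entry just before the first position of each block, and pop it just after the last. Let $t$ be a position of a block $B$. A block that starts after the first position of $B$ and before $t$ must also end before $t$, since otherwise it would cross $B$. So the entry of $B$ is on top when $t$ is printed. ∎

**Lemma 3.** *For all strings $u,v$ and symbols $x\neq y$:*

- (a) $P(uv)\le P(uyv)\le P(uv)+1$;
- (b) $P(uxxv)=P(uxv)$;
- (c) $P(xux)=P(xu)$;
- (d) $P(uxyxv)=P(uxv)+1$.

*Proof.* For (a), delete the position, or insert it as a singleton.

In (b) and (c), the inequality "$\ge$" follows from (a). For "$\le$", insert the new $x$ as a singleton and merge it with the cyclically adjacent $x$, using Lemma 1.

In (d), the inequality "$\le$" follows from (a) and (b). For "$\ge$", take an optimal partition of $uxyxv$ and delete the position of the displayed $y$. There are two cases.

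- The two displayed $x$'s are in the same block. Then the deleted position was an entire gap of that block, so it was a singleton, and the number of blocks drops by one.
- They are in different blocks. They are now adjacent, so we merge their blocks by Lemma 1. The number of blocks drops by at least one.

In both cases $P(uxxv)\le P(uxyxv)-1$, and (b) completes the proof. ∎

### 2.2 Step 2: A homotopy invariant

A *loop* is a non-empty string $u=u_0\cdots u_m$ with $u_0=u_m=o$. For any non-empty string $u=u_0\cdots u_m$, define
$$\ell(u)=\#\{t<m: u_t\ne u_{t+1}\},\qquad g(u)=e_{u_0u_1}\cdots e_{u_{m-1}u_m}.$$
For a loop, define also
$$Q(u)=2P(u)-2-\ell(u).$$

Every element of $F$ is $g(u)$ for some loop $u$. Indeed, $g(oxyo)=e_{xy}$, and $g(uv)=g(u)g(v)$ for loops $u,v$. The reversal $\bar u$ of a loop satisfies $g(\bar u)=g(u)^{-1}$.

Call the replacements $x\leftrightarrow xx$ and $x\leftrightarrow xyx$ (for $y\ne x$) *free moves*. They map loops to loops and preserve $g$. They also preserve $Q$:

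- The first move changes neither $P$ nor $\ell$, by Lemma 3(b).
- The second move changes $P$ by one and $\ell$ by two, in the same direction, by Lemma 3(d).

**Lemma 4.** *For a loop $u$, the value $Q(u)$ depends only on $g(u)$.*

*Proof.* We use free moves to transform $u$ into a loop determined by $g(u)$. The loop $o$ needs no moves, so let $m\geq1$.

Replace each interior letter $u_t$ by $u_t\,o\,u_t$, and double the first and last letters. This gives
$$o\,u_0u_1\,o\,u_1u_2\,o\cdots o\,u_{m-1}u_m\,o .$$
If $e_{xy}=1$, then $x=y$ or $o\in\{x,y\}$, and the piece $oxyo$ shrinks to $o$ by free moves. The remaining pieces spell a word in the free generators and their inverses that represents $g(u)$. Adjacent inverse letters cancel by
$$oxyoyxo\to oxyxo\to oxo\to o .$$
We arrive at the loop that spells the reduced word of $g(u)$, and this word is unique. ∎

### 2.3 The invariant equals the area

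**Lemma 5.** *Every loop $u$ satisfies $Q(u)\le\mathrm{Area}(g(u))$.*

*Proof.* By Lemma 4, we may regard $Q$ as a function on $F$, with $Q(1)=Q(o)=0$. It suffices to prove
$$Q(s\tau s^{-1}f)\le Q(f)+1$$
for all $s,f\in F$ and every triangle $\tau=e_{xy}e_{yz}e_{zx}$.

Choose loops $p,q$ with $g(p)=s$ and $g(q)=f$, and form the loops
$$v=p\;xzx\;\bar p\;q,\qquad v'=p\;xyzx\;\bar p\;q .$$
Since $e_{ox}=e_{xo}=1$, we have $g(v)=f$ and $g(v')=s\tau s^{-1}f$. The loop $v'$ arises from $v$ by inserting one letter. So $P(v')\le P(v)+1$ by Lemma 3(a), and $\ell(v')=\ell(v)+1$ because $x,y,z$ are distinct. Hence $Q(v')\le Q(v)+1$. ∎

**Lemma 6.** *Every loop $u$ satisfies $Q(u)\ge\mathrm{Area}(g(u))$.*

*Proof.* We use induction on $|u|$. For $u=o$ both sides are zero. If a free move shortens $u$, we apply it and use the induction hypothesis. So assume that $|u|>1$ and that $u$ contains neither $xx$ nor $xyx$ for any symbols $x,y$.

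Take an optimal partition of $u$. Its first and last positions lie in the same block, since otherwise Lemma 1 would let us merge two blocks. There is at least one other block, because $u$ contains a letter different from $o$. Among the other blocks, choose $B$ to minimize $\max B-\min B$.

We claim that $B$ is a singleton. Otherwise let $s<t$ be consecutive elements of $B$. Since $u$ has no equal adjacent letters, $t>s+1$. The block containing $s+1$ then lies strictly between $s$ and $t$, contrary to the choice of $B$.

Write $u=\alpha\,xyz\,\beta$, where $y$ is at the position of $B$. By our assumption, $x,y,z$ are distinct. Let $u'=\alpha\,xz\,\beta$, which is again a loop. Deleting $B$ shows that $P(u')\le P(u)-1$, while $\ell(u')=\ell(u)-1$. Therefore
$$Q(u)\ge Q(u')+1 .$$
On the other hand,
$$g(u)=g(\alpha x)\,(e_{xy}e_{yz}e_{zx})\,g(\alpha x)^{-1}\cdot g(u'),$$
so $\mathrm{Area}(g(u))\le\mathrm{Area}(g(u'))+1$. The induction hypothesis for $u'$ finishes the proof. ∎

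*Proof of Theorem 2.* Let $u=w\,w_1$. This is a loop with $\ell(u)=\ell$, and $P(u)=P(w)$ by Lemma 3(c). Lemmas 5 and 6 give
$$2P(w)=2+\ell+\mathrm{Area}(g(u)).$$
Now apply Lemma 2. ∎

## 3 Three Symbols and Four Symbols

### 3.1 Three symbols

*Proof of Theorem 1(1).* Add unused symbols if necessary, so that $\Sigma=\{o,x,y\}$ with $o=w_1$. Then $F$ is infinite cyclic with generator $e_{xy}$, and the only triangles are $e_{xy}^{\pm1}$. Let $N_{xy}$ and $N_{yx}$ be the numbers of occurrences of $xy$ and $yx$ in $w$. Theorem 2 becomes
$$\mathrm{OSG}(w)=n+2+\ell+|N_{xy}-N_{yx}| .$$
One pass with a constant number of counters evaluates this expression.

To find an optimal program, apply shortening free moves to $w\,w_1$ until none applies. This takes linear time with a stack. The result is a closed walk on a triangle that never stops or turns back, so it is $(oxy)^mo$ or $(oyx)^mo$ for some $m\ge0$. It has $\ell=3m$ and area $m$, and hence $P=2m+1$. This value is attained by putting all $o$'s in one block and making the other positions singletons.

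Now undo the moves in reverse order. When $z$ becomes $zz$ or $zz'z$, both copies of $z$ take the block of the old $z$, and $z'$ becomes a singleton. The partition stays valid, and it stays optimal by Lemma 3(b) and (d). Finally, delete the appended letter and convert the partition to a program as in Lemma 2. With linked lists, all of this takes linear time. ∎

### 3.2 Folding as a norm

Let $H$ be the free group on $a,b$. Identify $\mathsf A,\mathsf U,\mathsf G,\mathsf C$ with $a,a^{-1},b,b^{-1}$, respectively. Two nucleotides can pair exactly when they are inverses. Write $[r]\in H$ for the product of the letters of $r$. For $f\in H$, let $\|f\|$ be the least number of conjugates of $a^{\pm1},b^{\pm1}$ whose product is $f$.

**Lemma 7** (see [3, 8]). $|r|-2\,\mathrm{fold}(r)=\|[r]\|$.

*Proof.* Put $d(r)=|r|-2\,\mathrm{fold}(r)$. Deleting the $d(r)$ unpaired letters of an optimal folding leaves a word that represents the identity. Each deletion multiplies the group element by a conjugate of a letter. Hence $\|[r]\|\le d(r)$.

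For the converse, we first show that
$$\mathrm{fold}(u\,x\,x^{-1}v)=\mathrm{fold}(uv)+1 .$$
The inequality "$\geq$" holds because we can pair the two new letters. For "$\le$", remove these two letters from an optimal folding. If they belonged to at most one pair, we lose at most one pair. Otherwise their two partners are inverse letters, and we pair them with each other. This creates no crossing: view pairs as blocks and unpaired letters as singletons, merge the two pairs by Lemma 1, and then delete the two positions. Again only one pair is lost.

Thus $d(r)$ depends only on $[r]$. A product of $m$ conjugates of letters is represented by a word $s_1x_1s_1^{-1}\cdots s_mx_ms_m^{-1}$, which has a folding with $m$ unpaired letters. Hence $d(r)\le\|[r]\|$. ∎

### 3.3 Four symbols

Let $\Sigma=\{0,1,2,3\}$ and $o=0$. Then $F$ is free on
$$a=e_{12},\qquad b=e_{23},\qquad c=e_{31},$$
and we regard $H=\langle a,b\rangle$ as a subgroup of $F$. The triangles that contain the symbol $0$ are $a^{\pm1},b^{\pm1},c^{\pm1}$. The triangles on $\{1,2,3\}$ are conjugates of $(abc)^{\pm1}$.

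A product of triangles may leave $H$ and return to it. The next lemma shows that this never helps.

**Lemma 8.** *For every $f\in H$, we have $\mathrm{Area}(f)=\|f\|$.*

*Proof.* Since $a^{\pm1}$ and $b^{\pm1}$ are triangles, $\mathrm{Area}(f)\le\|f\|$.

Define a homomorphism $\pi:F\to H$ by
$$\pi(a)=a,\qquad \pi(b)=b,\qquad \pi(c)=b^{-1}.$$
Then $\pi(abc)=a$. So $\pi$ maps every conjugate of a triangle to a conjugate, in $H$, of one of $a^{\pm1},b^{\pm1}$. It also fixes $H$ pointwise. Applying $\pi$ to an expression for $f$ with $\mathrm{Area}(f)$ factors gives $\|f\|\le\mathrm{Area}(f)$. ∎

*Proof of Theorem 1(2).* The string $w=h(r)$ has length $3n$ and starts with $0$. All cyclically consecutive letters differ, so $\ell=3n$. Steps to or from $0$ contribute the identity to the product in Theorem 2. The remaining steps $12,21,23,32$ contribute $a,a^{-1},b,b^{-1}$, respectively. So this product is $[r]$. By Theorem 2 and Lemmas 8 and 7,
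$$\mathrm{OSG}(w)=3n+2+3n+\|[r]\|=7n+2-2\,\mathrm{fold}(r). \qquad ∎$$

For example, $h(\mathsf{AU})=012021$ has an optimal partition with four blocks: the two $1$'s, the two $2$'s, and each $0$ on its own. The resulting program has length $6+2\cdot4=14=7\cdot2+2-2$.

## 4 Applications

### 4.1 From Clique to OSG

We use the following consequence of Chang's reduction [6]. If RNA folding over $\{\mathsf A,\mathsf C,\mathsf G,\mathsf U\}$ is solvable in time $O(n^\tau)$, with $1\le\tau\le3$, then for every fixed $k$, $3k$-Clique on $N$ vertices is solvable in time $O(N^{\tau k+C})$. The constant $C$ does not depend on $k$, and the reduction is combinatorial.

*Proof of Corollary 1.* We may assume $\varepsilon<1$. By Theorem 1(2), an $O(n^{\tau})$-time algorithm for OSG over four or more symbols gives an $O(n^\tau)$-time algorithm for RNA folding. For $\tau=\omega-\varepsilon$, Chang's reduction then solves $3k$-Clique in time $O(N^{(\omega-\varepsilon/2)k})$ for all $k\geq 2C/\varepsilon$.

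A clique problem with smaller $k$ is not covered directly, so we use the hypothesis in its standard asymptotic form, which excludes such a bound for all sufficiently large $k$. This gives the first claim. The substitution $h$ is combinatorial, so the same argument with $\tau=3-\varepsilon$ gives the second. ∎

### 4.2 From OSG to Dyck deletion distance

**Proposition 1.** *Replace each letter $x$ of $w$ by the two brackets $)_x\,(_x$. The minimum number of deletions that make the result well bracketed is $2P(w)$.*

*Proof.* A set of matched brackets corresponds to a set of arcs $(i,j)$ with $i<j$ and $w_i=w_j$, subject to two conditions:

- each position has at most one arc to its left and at most one to its right;
- no two arcs $(i,j),(i',j')$ satisfy $i<i'<j<j'$.

With $M$ arcs, the resulting chains partition the $n$ positions into $n-M$ blocks of equal letters.

This partition is non-crossing. Suppose instead that $i<j<i'<j'$ with $i,i'\in B$ and $j,j'\in B'$, for two different blocks $B,B'$. Let $(s,t)$ be the arc of $B$ with $s<j<t$, so that $t\le i'<j'$. Then $B'$ has an arc $(s',t')$ with $j\le s'<t<t'$. This gives $s<s'<t<t'$, which is excluded.

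Conversely, joining consecutive elements in each block of a valid partition gives such a set of arcs. So the maximum $M$ is $n-P(w)$, and the number of deleted brackets is $2n-2M=2P(w)$. ∎

Together with Theorem 1(2), this gives linear-time reductions from RNA folding to four-symbol OSG, and from four-symbol OSG to Dyck deletion distance with four bracket types.
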